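\documentclass[11pt]{amsart}
\usepackage[a4paper,left=2.5cm,right=2.5cm,height=23cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[On the number of hyperspheres of constant curvature]{On the number of convex hyperspheres of large constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
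In this paper we determine how many convex hyperspheres of large constant curvature a closed Riemannian manifold $M$ can contain, for the Gauss--Kronecker curvature, the $k$-th mean curvatures with $k\geq 2$ and more general concave curvature functions. Degree theory forces the number $N$ of pinched hyperspheres, when they are nondegenerate, to satisfy $N\geq|\chi(M)|$ and $N\equiv\chi(M)$ mod $2$. We prove that on every closed connected manifold of dimension at least three each such $N$ occurs, for a $C^0$-dense set of metrics and all sufficiently large values of the curvature. Thus the Morse inequalities, which hold for the mean curvature, have no fully nonlinear counterpart beyond the Euler characteristic. The proof reduces the equation to a vector field on $M$, whose zeros we create and cancel by convex integration.
\end{abstract}

\maketitle

\centerline{\bf AMS subject classification: 53C42, 53C21, 35J60, 58J55}

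\section{Introduction and main results}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $m=n+1\geq 3$, with curvature tensor $\Rm$, Ricci tensor $\Ric$ and scalar curvature $R$. We call a closed connected immersed hypersurface \emph{convex} if its principal curvatures $\kappa_1\geq\dots\geq\kappa_n$ are positive for some choice of unit normal. We study the convex solutions of
\begin{equation}\label{eq:main}
f(\kappa_1,\dots,\kappa_n)=c,
\end{equation}
where $c$ is a large constant. Throughout, $f$ is a smooth, symmetric, concave function on the cone $\{\kappa_i>0\}$, homogeneous of degree one, with $f_i:=\partial f/\partial\kappa_i>0$ and $f(1,\dots,1)=1$. By symmetry and homogeneity there is a constant $\gamma\geq0$ such that
\begin{equation}\label{eq:gamma}
f(1+x_1,\dots,1+x_n)=1+\bar x-\gamma\sum_i(x_i-\bar x)^2+O(|x|^3),\qquad \bar x=\frac1n\sum_i x_i .
\end{equation}
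The main examples come from the normalized elementary symmetric functions $H_k=\binom nk^{-1}\sigma_k$:
\[
f=(H_k/H_l)^{1/(k-l)},\qquad \gamma=\frac{k+l-1}{2n(n-1)},\qquad 0\leq l<k\leq n.
\]
The case $k=n$, $l=0$ is the Gauss--Kronecker, or extrinsic, curvature.

For $k=1$ we have $\gamma=0$, and \eqref{eq:main} is the constant mean curvature equation. R.~Ye \cite{Ye} constructed small solutions near each nondegenerate critical point of $R$. F.~Pacard and X.~Xu \cite{PX} then showed, for an arbitrary metric, that the critical points of a certain function on $M$ produce small constant mean curvature spheres (see also \cite{Nar}). Such spheres therefore always exist, and when they are nondegenerate their number is at least the sum of the Betti numbers of $M$. For $3\leq m\leq7$, X.~Zhou and J.~Zhu \cite{ZZ} found a closed hypersurface of every prescribed positive constant mean curvature. The results of \cite{PX} and \cite{ZZ} rest on the variational structure of the equation.

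For $k\geq2$ no such structure is available in a general ambient metric. Ye's construction was extended to $H_k$ by F.~Mahmoudi \cite{Mah} and to general curvature functions by G.~Smith \cite{Smi}. Building on work of B.~White \cite{Whi}, H.~Rosenberg and G.~Smith \cite{RS} developed a degree theory for \eqref{eq:main}. They showed in several settings, which include the extrinsic curvature in three-manifolds and in pinched positively curved manifolds, that the algebraic number of convex hyperspheres is $-\chi(M)$.

This leaves the question, raised in \cite[\S1.1]{Smi}, of how many solutions there actually are. There are reasons to expect more than the degree detects. If $R$ is a Morse function, then for large $c$ each of its critical points carries a solution, so the Betti numbers again give a lower bound. Moreover, \cite[\S1.1]{Smi} records the conjecture of Rosenberg and Smith that, under suitable conditions on the metric, a three-sphere contains at least two spheres of constant mean or extrinsic curvature, although the degree is zero.

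Our goal is to answer this question for large $c$, on every manifold and for every $f$ with $\gamma>0$. As in \cite[Theorem 1.3.1]{RS}, we count pinched hypersurfaces. For $\Lambda>1$, let
\[
\mathcal S_\Lambda(g,c)=\{\text{convex solutions of \eqref{eq:main} with }\kappa_1\leq\Lambda\kappa_n\},
\]
taken up to reparametrization. A solution is \emph{nondegenerate} if the linearization of \eqref{eq:main} under normal variations has trivial kernel. We begin by replacing \eqref{eq:main} with an equation on $M$.

\begin{thm}[Finite dimensional formulation]\label{thm:reduction}
For every metric $g$ there is a smooth family of vector fields $X_r$ on $M$, $|r|<r_0$, with the following properties.
\begin{enumerate}
\item Given $\Lambda>1$, for all small $r>0$ the elements of $\mathcal S_\Lambda(g,1/r)$ are embedded spheres and are in bijection with the zeros of $X_r$. A sphere is nondegenerate if and only if the corresponding zero is.
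\item If $R$ is constant, then $r^{-5}X_r$ converges in $C^1$, as $r\to0$, to
\[
V_g=Q(\Rm,\nabla\Rm),
\]
where $Q$ is an $O(m)$-equivariant bilinear map depending only on $n$ and $\gamma$.
\end{enumerate}
\end{thm}

Part (1) is the reduction of \cite{Ye,PX,Smi}, and we include its proof for completeness. By the Poincar\'e--Hopf theorem, it implies that if $c$ is large and all elements of $\mathcal S_\Lambda(g,c)$ are nondegenerate, then their number $N$ satisfies
\begin{equation}\label{eq:N}
N\geq|\chi(M)|\quad\text{and}\quad N\equiv\chi(M)\pmod 2 .
\end{equation}
Our main result says that there is no other restriction.

\begin{thm}[The number of hyperspheres]\label{thm:main}
Assume that $\gamma>0$. Let $M$ be any closed connected manifold of dimension $m\geq3$, and let $N$ satisfy \eqref{eq:N}. Then $M$ carries a metric $g$ of constant scalar curvature such that, for every $\Lambda>1$ and all $c\geq c_0(g,f,\Lambda)$, the set $\mathcal S_\Lambda(g,c)$ consists of exactly $N$ spheres, all nondegenerate.

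Such metrics are $C^0$-dense in the space of all metrics on $M$. They also approximate in $C^2$ every metric of constant scalar curvature $R$ for which $n\Delta+R$ is invertible.
\end{thm}

In particular, the best lower bound for the number of nondegenerate solutions is $|\chi(M)|$ on every manifold. In two situations the pinching condition can be dropped.

\begin{thm}[Three-manifolds]\label{thm:three}
Let $M$ be a closed connected three-manifold and let $N\geq0$ be even. For a $C^0$-dense set of metrics $g$ and every $K\geq K_0(g)$, there are exactly $N$ closed connected immersed surfaces of constant extrinsic curvature $\kappa_1\kappa_2=K$ in $(M,g)$.
\end{thm}

\begin{thm}[Nearly round spheres]\label{thm:round}
Assume that $\gamma>0$. Every $C^2$-neighborhood of the round metric of $\Sph^m$ contains a metric for which \eqref{eq:main} has exactly $\chi(\Sph^m)$ convex solutions for all sufficiently large $c$.
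\end{thm}

The conditions on the metric in the conjecture of Rosenberg and Smith are left unspecified in \cite{Smi}. Theorem \ref{thm:round} with $m=3$ shows that no condition which holds on a $C^2$-neighborhood of the round metric, such as a curvature pinching, can guarantee a sphere of each prescribed extrinsic curvature.

We make no claim about small values of $c$. For $n\geq3$, Theorem \ref{thm:main} also says nothing about solutions which are not pinched, such as thin tubes around closed geodesics.

\subsubsection*{Organization of this paper}
Section \ref{sec:prelim} fixes conventions and recalls the known results that we need. Theorem \ref{thm:reduction} is proved in Section \ref{sec:reduction}. In Section \ref{sec:analysis} we compute how $V_g$ responds to rapid oscillations of the metric, and this is where the hypothesis $\gamma>0$ enters. Theorem \ref{thm:main} is proved in Section \ref{sec:global}, and Theorems \ref{thm:three} and \ref{thm:round} in Section \ref{sec:unpinched}.

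\section{Preliminaries}\label{sec:prelim}

Our conventions are that $R_{ijij}$ is a sectional curvature, $\Ric_{jl}=\sum_iR_{ijil}$ and $\Delta=\tr\nabla^2$. For symmetric $2$-tensors we put
\[
(A\wedge B)_{ijkl}=A_{ik}B_{jl}+A_{jl}B_{ik}-A_{il}B_{jk}-A_{jk}B_{il}.
\]
If $E$ is the traceless Ricci tensor and $W$ is the Weyl tensor, then
\[
\Rm=\frac{R}{2mn}\,g\wedge g+\Rm^\circ,\qquad \Rm^\circ=\frac1{n-1}\,g\wedge E+W .
\]
We write $\mathcal R^\circ$ for the space of algebraic curvature tensors with zero scalar curvature. Its two summands are inequivalent irreducible $O(m)$-modules, except that $W=0$ when $m=3$ \cite[Chapter 1]{Bes}. On the unit sphere $\Sph^n\subset\RR^m$, the invariant probability measure is denoted by $d\theta$.

The function $f$ is a smooth concave function of the shape operator \cite{Gla,CNS}. Monotonicity, symmetry and concavity give
\begin{equation}\label{eq:fprop}
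\kappa_n\leq f(\kappa)\leq\frac1n\sum_i\kappa_i\leq\kappa_1,\qquad f_1\leq\dots\leq f_n .
\end{equation}

Give $\nabla^i\Rm$ the weight $i+2$. We say that a quantity is \emph{natural of weight $j$} if it is a universal $O(m)$-equivariant polynomial of weight $j$ in $\Rm,\nabla\Rm,\dots$ at a point. The following facts are classical, see \cite{ABP,Wey}.

\begin{pro}\label{pro:natural}
The term of degree $j$ in the Taylor expansion of $g$ in normal coordinates is natural of weight $j$. Every $O(m)$-invariant polynomial in a collection of tensors is a linear combination of complete contractions.
\end{pro}

Thus natural scalars of weight $4$ are combinations of $\Delta R$, $R^2$, $|\Ric|^2$ and $|\Rm|^2$. Natural vectors of weight $3$ are multiples of $\nabla R$. Those of even weight vanish, as one sees by applying $-I\in O(m)$.

We shall work in the following class of metrics.

\begin{defi}
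A smooth metric is \emph{regular} if $R$ is constant and $n\Delta+R$ is invertible.
\end{defi}

Fix $\alpha\in(0,1)$ and a regular metric $g$ with scalar curvature $R$. Given another metric $g'$, the metric $e^{2\phi}g'$ has scalar curvature $R$ if and only if
\begin{equation}\label{eq:conformal}
2n\Delta_{g'}\phi+n(n-1)|d\phi|_{g'}^2+R(e^{2\phi}-1)=R_{g'}-R .
\end{equation}
The linearization in $\phi$ at $(g',\phi)=(g,0)$ is $2(n\Delta+R)$. The implicit function theorem and elliptic regularity therefore give the next statement.

\begin{pro}\label{pro:P}
For $g'$ close to $g$ in $C^{2,\alpha}$, Equation \eqref{eq:conformal} has a unique small solution $\phi\in C^{2,\alpha}$, which depends smoothly on $g'$. If $g'$ is smooth, then $\mathcal P(g'):=e^{2\phi}g'$ is regular.
\end{pro}

Regular metrics are plentiful, because of a theorem of J.~Lohkamp.

\begin{pro}[Theorem 1 in \cite{Loh}]\label{pro:Loh}
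Let $(M,g)$ be closed with $m\geq3$, and let $\rho<R_g$ be a smooth function. For every $\varepsilon>0$ there is a metric $g'$, arbitrarily close to $g$ in $C^0$, with $\rho-\varepsilon\leq R_{g'}\leq\rho$.
\end{pro}

\begin{lem}\label{lem:dense}
Regular metrics are $C^0$-dense in the space of all metrics on $M$.
\end{lem}

\begin{proof}
Apply Proposition \ref{pro:Loh} with $\rho=-L$, where $L>0$ is a large constant. The metric $u^{4/(m-2)}g'$ has scalar curvature $-L$ when
\[
-\tfrac{4n}{m-2}\Delta_{g'}u+R_{g'}u+Lu^{\frac{m+2}{m-2}}=0 .
\]
The constants $1$ and $(1+\varepsilon/L)^{(m-2)/4}$ are a subsolution and a supersolution, so there is a smooth solution between them. The resulting metric is regular because $-L<0$.
\end{proof}

\section{Finite dimensional formulation and proof of Theorem \ref{thm:reduction}}\label{sec:reduction}

\subsection{Asymptotic behavior of convex solutions}
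We start with a Simons type estimate, in the spirit of \cite[\S3.1]{RS}.

\begin{lem}\label{lem:simons}
Let $\Sigma$ be a convex solution of \eqref{eq:main} and let $s\in\RR$. At a point where $\kappa_1$ attains its maximum, in a frame of principal directions,
\begin{equation}\label{eq:simons}
(\kappa_1-\kappa_n)\min_{i\geq2}\,(\kappa_1\kappa_i+R_{1i1i})\leq C_n\Big(|\nabla\Rm|+\kappa_1\big|\Rm-\tfrac s2\,g\wedge g\big|\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $h$ be the second fundamental form, and let $D$ denote the bracket on the right of \eqref{eq:simons}. By the Codazzi equation, $h_{ab;c}-h_{ac;b}$ equals $\Rm(\nu,e_a,e_b,e_c)$ up to sign. This tensor does not change when $\frac s2g\wedge g$ is subtracted from $\Rm$, so its covariant derivative along $\Sigma$ is $O(D)$. Commuting derivatives and using the Gauss equation, we get
\[
h_{11;ii}=h_{ii;11}+(\kappa_1-\kappa_i)(\kappa_1\kappa_i+R_{1i1i})+O(D).
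\]
At the maximum point $h_{11;ii}\leq0$. Differentiating \eqref{eq:main} twice and using concavity gives $\sum_if_ih_{ii;11}\geq0$. Hence
\[
\sum_if_i(\kappa_1-\kappa_i)(\kappa_1\kappa_i+R_{1i1i})\leq C D\sum_if_i\leq nCDf_n,
\]
by \eqref{eq:fprop}. If the minimum in \eqref{eq:simons} is positive, every term on the left is nonnegative and we keep the one with $i=n$. Otherwise \eqref{eq:simons} is trivial.
\end{proof}

For $p\in M$, identify $T_pM$ with $\RR^m$ by an orthonormal frame, and let $g_{ij}$ be the components of $g$ in the associated normal coordinates. For $|y|<2$ and small $|r|$ put $g_{p,r}=g_{ij}(ry)\,dy^idy^j$. When $r>0$ this is the pullback of $r^{-2}g$ by $y\mapsto\exp_p(ry)$. For a small function $w$ on $\Sph^n$ we set
\[
\Sigma(p,r,w)=\{\exp_p\big(r(1+w(\theta))\theta\big):\theta\in\Sph^n\}.
\]

\begin{pro}\label{pro:roundness}
Let $\Sigma_j$ be convex solutions of \eqref{eq:main} with $c=c_j\to\infty$. Assume that $\kappa_1\leq\Lambda\kappa_n$ at a maximum point of $\kappa_1$ on $\Sigma_j$. Then $\kappa_i/c_j\to1$ uniformly. For large $j$ the hypersurface $\Sigma_j$ is embedded and equals $\Sigma(q_j,1/c_j,w_j)$, where $q_j\in M$ and $w_j\to0$ in $C^\infty$.
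\end{pro}

\begin{proof}
At the maximum point, \eqref{eq:fprop} gives $c\leq\kappa_1\leq\Lambda c$ and $\kappa_1\kappa_n\geq c^2/\Lambda$. Lemma \ref{lem:simons} then yields $\kappa_1-\kappa_n\leq C/c$ at that point, so $\kappa_1\leq c+C/c$ everywhere. Since $\sum_i\kappa_i\geq nc$, we also have $\kappa_n\geq c-nC/c$ everywhere.

In the metric $c_j^2g$, the hypersurfaces $\Sigma_j$ have bounded diameter by the Bonnet--Myers theorem. They are locally graphs, over balls of fixed size and with bounded $C^2$ norm, which solve a concave uniformly elliptic equation. The Evans--Krylov and Schauder estimates \cite[Chapters 6 and 17]{GT} bound all derivatives. Every subsequence thus has a further subsequence which converges smoothly to a closed immersed hypersurface of $\RR^m$ with all $\kappa_i=1$. The limit covers a unit sphere, and the covering is trivial because $n\geq2$. The statement follows.
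\end{proof}

\subsection{Derivation of the vector field}
Let $\mathcal F(p,r,w)$ be the value of $f$ on the principal curvatures of the radial graph of $1+w$ in the metric $g_{p,r}$. This is a smooth map with values in $C^{0,\alpha}(\Sph^n)$, defined for small $|r|$ and small $w\in C^{2,\alpha}(\Sph^n)$. It satisfies
\[
\mathcal F(p,0,0)=1,\qquad D_w\mathcal F(p,0,0)=-\tfrac1n(\Delta+n).
\]
Let $\mathcal W\subset C^{2,\alpha}(\Sph^n)$ consist of the functions with $\int w\,\theta\,d\theta=0$. The map
\begin{equation}\label{eq:iso}
\mathcal W\times\RR^m\to C^{0,\alpha}(\Sph^n),\qquad (z,Y)\mapsto D_w\mathcal F(p,r,w)z-\ip Y\theta
\end{equation}
is an isomorphism at $(r,w)=(0,0)$, and hence for all small $(r,w)$. By the implicit function theorem, for $|r|<r_0$ the equation
\begin{equation}\label{eq:LS}
\mathcal F(p,r,w)=1+\ip X\theta
\end{equation}
has a unique solution $(w_{p,r},X_r(p))$ in a fixed neighborhood of the origin of $\mathcal W\times\RR^m$. By elliptic regularity it is smooth in $(p,r,\theta)$. By uniqueness it is equivariant under changes of frame, so $X_r$ is a vector field on $M$.

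Differentiating \eqref{eq:LS} repeatedly at $r=0$ and using Proposition \ref{pro:natural}, we see by induction that the coefficients of $r^j$ in $w_{p,r}$ and $X_r(p)$ are natural of weight $j$. Therefore
\begin{equation}\label{eq:expansion}
w_{p,r}=O(r^2),\qquad X_r=b\,r^3\nabla R+r^5V_g+O(r^7),
\end{equation}
together with all derivatives in $p$. Here $b$ is a constant and $V_g$ is natural of weight $5$.

\begin{proof}[Proof of Theorem \ref{thm:reduction}, part (1)]
If $X_r(p)=0$, then $\Sigma(p,r,w_{p,r})$ solves \eqref{eq:main} with $c=1/r$. Its principal curvatures are $r^{-1}(1+O(r^2))$, so it belongs to $\mathcal S_\Lambda(g,1/r)$.

Conversely, let $\Sigma\in\mathcal S_\Lambda(g,1/r)$. By Proposition \ref{pro:roundness} we have $\Sigma=\Sigma(q,r,w)$, where $w\to0$ in $C^\infty$ as $r\to0$, uniformly in $\Sigma$. For small $y\in\RR^m$, transport the frame along the geodesic from $q$ to $\exp_q(ry)$ and write $\Sigma=\Sigma(\exp_q(ry),r,w^y)$. Put $\Xi(y)=m\int w^y\theta\,d\theta$. As $r\to0$, the map $\Xi$ converges in $C^1$ to the corresponding map for the Euclidean unit sphere, which vanishes at $0$ and has differential $-I$ there. So $\Xi$ has exactly one zero in a fixed small ball, and this zero tends to $0$ with $r$. At the corresponding point $p$ the pair $(w^y,0)$ is a small solution of \eqref{eq:LS}. Hence $X_r(p)=0$ and $\Sigma=\Sigma(p,r,w_{p,r})$. Two zeros of $X_r$ which give the same sphere are at distance $o(r)$, so they coincide by the uniqueness of the zero of $\Xi$.

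Finally, let $X_r(p)=0$ and let $J$ be the linearized operator of the corresponding sphere in the metric $r^{-2}g$. Given $(z,e)\in\mathcal W\times\RR^m$, consider the variation $\Sigma(p_t,r,w_{p_t,r}+tz)$ with $p_t=\exp_p(tre)$. Its normal velocity is $\varphi=z+\ip e\theta+O(r)(\|z\|+|e|)$, so $(z,e)\mapsto\varphi$ is an isomorphism onto $C^{2,\alpha}(\Sph^n)$. Tangential variations do not change a constant curvature, so \eqref{eq:LS} gives
\[
J\varphi=D_w\mathcal F(p,r,w_{p,r})z+r\ip{\nabla_eX_r}\theta .
\]
Since \eqref{eq:iso} is an isomorphism, $J\varphi=0$ if and only if $z=0$ and $\nabla_eX_r=0$.
\end{proof}

\subsection{The leading term for constant scalar curvature}
We use a superscript $H$ for the objects associated with the mean curvature $f=H_1$. Let $S^H$ be the shape operator of the graph of $1+w^H_{p,r}$ in the metric $g_{p,r}$, pulled back to $\Sph^n$. Then
\[
S^H=I+r^2B_2+r^3B_3+O(r^4).
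\]
The tensors $B_2$ and $B_3$ are universal equivariant linear functions of $\Rm(p)$ and $\nabla\Rm(p)$, respectively. They are symmetric, since the induced metric is round up to $O(r^2)$.

Suppose that $\nabla R(p)=0$. Then $\tr S^H=n+O(r^5)$, by \eqref{eq:LS} and \eqref{eq:expansion}. Expanding the contracted Codazzi equation $\dv S^H-d\tr S^H=\Ric(\nu,\cdot)$ in the metric $g_{p,r}$, we obtain on $\Sph^n$
\begin{equation}\label{eq:divB}
\tr B_2=\tr B_3=0,\qquad \dv B_2=E(\theta,\cdot),\qquad \dv B_3=(\nabla_\theta\Ric)(\theta,\cdot).
\end{equation}

Part (2) of Theorem \ref{thm:reduction} follows from \eqref{eq:expansion} and the next proposition.

\begin{pro}\label{pro:V}
There are constants $b_1,b_2$, depending only on $n$, such that if $R$ is constant then
\begin{equation}\label{eq:V}
V_g=\nabla\big(b_1|\Ric|^2+b_2|\Rm|^2\big)+\gamma\,U(\Rm,\nabla\Rm),\qquad U=-2m\int\ip{B_2}{B_3}\,\theta\,d\theta .
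\end{equation}
\end{pro}

\begin{proof}
We first treat the mean curvature, following \cite{PX}. Let $\Phi(p,r)$ be the area of $\Sigma(p,r,w^H_{p,r})$ minus $n$ times the enclosed volume, both measured with $r^{-2}g$. It extends smoothly to $r=0$, and its coefficient of $r^j$ is natural of weight $j$. If $p$ moves with unit velocity $e$, the hypersurface moves with normal velocity $r^{-1}(\ip e\theta+O(r))$ in the metric $r^{-2}g$. Since $\tr S^H-n=n\ip{X_r^H}\theta$, the first variation formula gives
\[
d_p\Phi(e)=\frac{n|\Sph^n|}{m}\,r^4\ip{V^H_g}e+O(r^5).
\]
Thus $V_g^H$ is the gradient of a natural scalar of weight $4$. As $R$ is constant, this gives the first term of \eqref{eq:V}.

For general $f$, let $S=I+O(r^2)$ be the shape operator associated with $w=w_{p,r}$, and let $S^\circ$ be its traceless part. By \eqref{eq:gamma}, Equation \eqref{eq:LS} reads
\[
\mathcal F^H(p,r,w)-1-\ip{X_r}\theta=\gamma\tr\big((S^\circ)^2\big)+O(r^6).
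\]
The right side is $O(r^4)$, so $w-w^H$ and $X_r-X^H_r$ are $O(r^4)$. In particular $S^\circ=r^2B_2+r^3B_3+O(r^4)$. Subtracting the equation for $(w^H,X_r^H)$, we find
\[
-\tfrac1n(\Delta+n)(w-w^H)-\ip{X_r-X^H_r}\theta=\gamma r^4|B_2|^2+2\gamma r^5\ip{B_2}{B_3}+O(r^6).
\]
We multiply by $\theta$, integrate, and compare the coefficients of $r^5$.
\end{proof}

From now on $Q$ denotes the bilinear map given by the right side of \eqref{eq:V}, with the gradient expanded by the product rule.

\section{Analysis of the vector field $V_g$}\label{sec:analysis}

For the rest of the paper we assume that $\gamma>0$. If the metric oscillates rapidly in a direction $\omega$, the gradient term in \eqref{eq:V} can change only along $\omega$. We show that $U$ changes in at least two directions transverse to $\omega$. This is the ampleness condition of M.~Gromov's convex integration theory \cite[\S2.4]{Gro}, and it will let us lead $V_g$ around the origin.

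\subsection{The response to a plane wave}
For a unit vector $\omega\in T_xM$, let $\mathcal T_\omega$ be the space of symmetric $2$-tensors $a$ with $\tr a=0$ and $a(\omega,\cdot)=0$. For $a\in\mathcal T_\omega$ we define
\[
R^{\omega,a}=(\omega\otimes\omega)\wedge a,\qquad T_\omega a=Q\big(\Rm(x),\,\omega\otimes R^{\omega,a}\big)\in T_xM .
\]
The Ricci contraction of $R^{\omega,a}$ is $a$. The tensor $\omega\otimes R^{\omega,a}$ is the value of $\nabla\Rm$ at the origin for the metric $\delta-\frac13\ip\omega y^3a$, which has $\nabla\Ric=\omega\otimes a$ and $\nabla R=0$ there. So \eqref{eq:divB} applies to it.

\begin{pro}\label{pro:symbol}
There is a constant $c_2=c_2(n)$ such that, for $v\perp\omega$ and $a\in\mathcal T_\omega$,
\begin{equation}\label{eq:symbol}
\gamma^{-1}\ip{T_\omega a}v=c_1\,a(v,E\omega)+c_2\sum_{j,l}W(v,e_j,\omega,e_l)\,a_{jl},
\end{equation}
where
\[
c_1=\frac{4n}{(n-1)(n+2)(n+3)(n+5)}>0 .
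\]
\end{pro}

\begin{proof}
The gradient term of \eqref{eq:V} contributes a multiple of $\omega$ to $T_\omega a$. So the left side of \eqref{eq:symbol} is $\ip{U(\Rm,\omega\otimes R^{\omega,a})}v$. By Proposition \ref{pro:natural}, it is a combination of complete contractions of $v$, $a$, three copies of $\omega$, and one of $R$, $E$, $W$. The tensors $a$, $E$, $W$ are traceless, and $\omega$ annihilates $a$ and $v$. Together with the skew symmetries of $W$, this leaves only the two contractions in \eqref{eq:symbol}.

To compute $c_1$ we take $W=0$. Let $\eta(\theta)=E(\theta,\theta)$, and let $E^\top$ be the traceless part of the restriction of $E$ to $\theta^\perp$. On $\Sph^n$, the tensor $E^\top$ is the traceless part of $\frac12\nabla^2\eta$, and $\Delta\eta=-2(n+1)\eta$. Hence
\[
\dv E^\top=\frac{n-1}{2n}\,d(\Delta\eta+n\eta)=-\frac{(n-1)(n+2)}n\,E(\theta,\cdot).
\]
Equivariance under the stabilizer $O(n)$ of $\theta$ shows that the traceless tensor $B_2$ is a constant multiple of $E^\top$. By \eqref{eq:divB},
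\begin{equation}\label{eq:B2}
B_2=-\frac n{(n-1)(n+2)}\,E^\top .
\end{equation}

Write $\theta=(x_0,\dots,x_n)$ and choose
\[
\omega=e_0,\qquad v=e_1,\qquad E=e_0\otimes e_2+e_2\otimes e_0,\qquad a=e_1\otimes e_2+e_2\otimes e_1,
\]
so that $a(v,E\omega)=1$ and $\eta=2x_0x_2$. Consider the tangent vector field
\[
Z=\tfrac12(x_1\nabla\eta-\eta\nabla x_1)=x_1E\theta-\tfrac12\eta\,e_1-\tfrac12\eta\,x_1\theta .
\]
Since $\nabla^2x_1$ is a multiple of the metric, the symmetric traceless part of $\nabla Z$ is $x_1E^\top$. By \eqref{eq:divB} we have $\dv B_3=x_0\,a(\theta,\cdot)$. Integration by parts gives
\begin{align*}
\int x_1\ip{E^\top}{B_3}\,d\theta&=-\int x_0\,a(\theta,Z)\,d\theta\\
&=-\int\big(x_0^2x_1^2-x_0^2x_2^2-2x_0^2x_1^2x_2^2\big)\,d\theta=\frac2{m(m+2)(m+4)} .
\end{align*}
Combining this with \eqref{eq:B2} and the formula for $U$ in \eqref{eq:V}, we obtain the stated value of $c_1$.
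\end{proof}

\subsection{Rank and range of $T_\omega$}

\begin{lem}\label{lem:rank}
If $\omega$ is not an eigenvector of $E$, then $T_\omega$ has rank at least two.
\end{lem}

\begin{proof}
For $y\in\omega^\perp$ let $a_y=y\otimes y-\frac1n|y|^2(g-\omega\otimes\omega)\in\mathcal T_\omega$. The Weyl term in \eqref{eq:symbol} vanishes for $v=y$ and $a=a_y$, so
\begin{equation}\label{eq:cubic}
\ip{T_\omega a_y}y=\gamma c_1\,\tfrac{n-1}n\,|y|^2E(\omega,y).
\end{equation}
By hypothesis the right side is not identically zero. If the rank were at most one, the left side would be $\ip uy\,\beta(y,y)$ for some $u\in\omega^\perp$ and $\beta\in\mathcal T_\omega$. Then $E(\omega,y)$ would vanish whenever $\ip uy=0$, so these two linear forms on $\omega^\perp$ would be proportional. It would follow that $\beta(y,y)$ is a nonzero multiple of $|y|^2$, which contradicts $\tr\beta=0$.
\end{proof}

For a unit vector $v\in T_xM$ we define
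\[
F(v)=\Big(E(v,\cdot)\big|_{v^\perp},\ \text{traceless part of }\big(c_1E-c_2W(v,\cdot,v,\cdot)\big)\big|_{v^\perp}\Big).
\]
This is a section of a vector bundle of rank
\[
\varrho=n+\tfrac12n(n+1)-1
\]
over the unit sphere bundle $SM$. Since $c_1\neq0$, the value $F(v)$ is a surjective linear function of $\Rm^\circ(x)$. We denote by $\Gamma_g\subset M$ the projection of the zero set of $F$.

\begin{lem}\label{lem:span}
If $E(x)\neq0$ and $x\notin\Gamma_g$, then the ranges of the maps $T_\omega$ of rank at least two span $T_xM$.
\end{lem}

\begin{proof}
Suppose that a unit vector $v$ is orthogonal to all these ranges. By Lemma \ref{lem:rank} the vectors $\omega$ involved are dense in the unit sphere, so $v$ is orthogonal to the range of every $T_\omega$. Taking $\omega\perp v$ and $y=v$ in \eqref{eq:cubic}, we get $E(v,\omega)=0$. Next let $u,v,\omega$ be orthonormal and take $a=u\otimes v+v\otimes u$ in \eqref{eq:symbol}. This gives
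\[
c_1E(u,\omega)-c_2W(v,u,v,\omega)=0 .
\]
A symmetric form on $v^\perp$ which vanishes on all orthogonal pairs is a multiple of the metric. Thus $F(v)=0$, contradicting $x\notin\Gamma_g$.
\end{proof}

\subsection{Oscillations with constant scalar curvature}
We now realize these plane waves by regular metrics. A \emph{phase} is a smooth function $\psi$ without critical points on an open subset of $M$. We write $\omega=\nabla\psi/|\nabla\psi|$.

\begin{pro}\label{pro:osc}
Let $g$ be regular, let $\psi_1,\dots,\psi_\ell$ be phases on an open set $\Omega$, and let $K\subset\Omega$ be compact. Let $a_j(x,t)\in\mathcal T_{\omega_j(x)}$ be smooth, $2\pi$-periodic with mean zero in $t$, and zero for $x\notin K$. Then there are regular metrics $g_\lambda$ such that, as $\lambda\to\infty$, we have $g_\lambda\to g$ in $C^{2,\alpha}(M)$ and in $C^\infty_{\rm loc}(M\setminus K)$, and
\[
V_{g_\lambda}(x)=V_g(x)+\sum_jT_{\omega_j}a_j\big(x,\lambda\psi_j(x)\big)+o(1)\quad\text{uniformly on }M.
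\]
\end{pro}

\begin{proof}
Let $h_j(x,t)\in\mathcal T_{\omega_j(x)}$ be the periodic solution of $\partial_t^3h_j=-2|\nabla\psi_j|^{-3}a_j$ with mean zero. Put
\[
k_\lambda(x)=\lambda^{-3}\sum_jh_j\big(x,\lambda\psi_j(x)\big),\qquad g_\lambda=\mathcal P(g+k_\lambda)=e^{2\phi_\lambda}(g+k_\lambda).
\]
Then $\nabla^ik_\lambda=O(\lambda^{i-3})$, so $k_\lambda\to0$ and $\phi_\lambda\to0$ in $C^{2,\alpha}$.

We have $\tr k_\lambda=0$. Since $h_j(\nabla\psi_j,\cdot)=0$, derivatives in $t$ do not appear in $\dv k_\lambda$, and so $\nabla^i\dv k_\lambda=O(\lambda^{i-3})$. The linearization of the scalar curvature is
\[
k\mapsto-\Delta\tr k+\dv\dv k-\ip\Ric k .
\]
The nonlinear remainder has $i$-th derivatives of order $\lambda^{i-4}$. Therefore
\[
\nabla^i(R_{g+k_\lambda}-R)=O(\lambda^{i-2}),
\]
and by interpolation the right side of \eqref{eq:conformal} is $O(\lambda^{\alpha-1})$ in $C^{1,\alpha}$. The coefficients of $\Delta_{g+k_\lambda}$ are bounded in $C^{1,\alpha}$, so the Schauder estimates give $\phi_\lambda\to0$ in $C^{3,\alpha}$. Interior estimates give $\phi_\lambda\to0$ in $C^\infty_{\rm loc}(M\setminus K)$.

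Thus $g_\lambda\to g$ in $C^{2,\alpha}$, and
\[
\nabla^3(g_\lambda-g)=-2\sum_j\omega_j^{\otimes3}\otimes a_j(x,\lambda\psi_j)+o(1).
\]
The principal part of the linearized curvature tensor is
\begin{equation}\label{eq:linRm}
-\tfrac12\big(\nabla_i\nabla_pk_{jq}+\nabla_j\nabla_qk_{ip}-\nabla_i\nabla_qk_{jp}-\nabla_j\nabla_pk_{iq}\big),
\end{equation}
for the component with indices $ijpq$. Hence $\Rm$ changes by $o(1)$, while $\nabla\Rm$ changes by $\sum_j\omega_j\otimes R^{\omega_j,a_j}+o(1)$. Since $g_\lambda$ has constant scalar curvature, Proposition \ref{pro:V} applies to it and gives the result.
\end{proof}

We also need an infinitesimal version. To compare a metric $g'$ with $g$, we transport its tensors by the isometry $(TM,g')\to(TM,g)$ which is positive and self-adjoint with respect to $g$.

\begin{lem}\label{lem:variation}
Let $g$ be regular and $x\in M$. Let $\mathcal D_x\subset\mathcal R^\circ\times T_xM$ be the range of the linear map
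\[
k\mapsto\frac d{dt}\Big|_{t=0}\big(\Rm^\circ,V\big)_{\mathcal P(g+tk)}(x),
\]
defined on smooth symmetric $2$-tensors $k$. Then $\mathcal D_x$ projects onto $\mathcal R^\circ$, and it contains $(0,T_\omega a)$ for every unit vector $\omega$ and every $a\in\mathcal T_\omega$.
\end{lem}

\begin{proof}
Choose a phase with $\psi(x)=0$ and $\nabla\psi(x)=\omega$. Extend $a$ to a compactly supported traceless tensor with $a(\nabla\psi,\cdot)=0$. The variation $\dot\phi$ of the conformal factor solves $2(n\Delta+R)\dot\phi=\dv\dv k-\ip\Ric k$ when $k$ is traceless. We estimate it as in the previous proof.

For $k=2\lambda^{-3}\sin(\lambda\psi)a$ we get $\dot\phi\to0$ in $C^{3,\alpha}$. By \eqref{eq:linRm}, the image of $k$ tends to $(0,T_\omega a)$. For $k=2\lambda^{-2}\cos(\lambda\psi)a$ we get $\dot\phi\to0$ in $C^{2,\alpha}$, and the first component of the image tends to $R^{\omega,a}$. Subspaces of a finite dimensional space are closed, so it remains to check that the tensors $R^{\omega,a}$ span $\mathcal R^\circ$.

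Their span is $O(m)$-invariant, and the traceless Ricci part of $R^{\omega,a}$ is $a$. If $m\geq4$, take $\omega=e_0$ and $a=e_1\otimes e_1-e_2\otimes e_2$. Then $R^{\omega,a}_{1313}=0$ while $(g\wedge a)_{1313}=1$, so the Weyl part is also nonzero. The summands of $\mathcal R^\circ$ are irreducible and inequivalent, and therefore the span is all of $\mathcal R^\circ$.
\end{proof}

\section{Global construction of the metrics}\label{sec:global}

In this section we establish the following statement and deduce Theorem \ref{thm:main} from it.

\begin{thm}\label{thm:V}
Let $g$ be regular and let $N$ satisfy \eqref{eq:N}. Every $C^2$-neighborhood of $g$ contains a regular metric $g'$ such that $V_{g'}$ has exactly $N$ zeros, all nondegenerate.
\end{thm}

The proof has three parts. We put the metric in general position, we create more zeros than we need, and we cancel the surplus.

\subsection{General position}

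\begin{defi}
A regular metric $g$ is in \emph{general position} if $E$ vanishes nowhere, $M\setminus\Gamma_g$ is connected and nonempty, and the zeros of $V_g$ are nondegenerate and lie in $M\setminus\Gamma_g$.
\end{defi}

\begin{lem}\label{lem:generic}
Every regular metric is a $C^\infty$-limit of metrics in general position.
\end{lem}

\begin{proof}
We use families $\mathcal P(g+\sum_it_ik_i)$ with finitely many small parameters $t_i$. By compactness and the lower semicontinuity of rank, the tensors $k_i$ can be chosen so that the rank conditions supplied by Lemma \ref{lem:variation} hold at every point for all small $t$. We also use two consequences of Sard's theorem for a smooth family of sections over a manifold $Y$. If the derivative in $t$ is surjective at the zeros, then almost every section is transverse to zero. If its rank there exceeds $\dim Y$, then almost every section has no zeros. We perturb three times, and each time we call the new metric $g$.

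First, the derivative of $E(x)$ in $t$ can be made surjective. Its rank is then $\frac12m(m+1)-1>m$, so we may assume that $E$ vanishes nowhere.

Second, by Lemmas \ref{lem:rank} and \ref{lem:variation} there is a family for which the derivative of $\Rm^\circ(x)$ is surjective and that of $(\Rm^\circ,V)(x)$ has rank at least $\dim\mathcal R^\circ+2$. Over $SM$, the derivative of $F$ is then surjective, and that of $(F,V)$ has rank at least
\[
\varrho+2>2n+1=\dim SM .
\]
So we may assume that $F$ is transverse to zero and that $(F,V_g)$ has no zeros. The second condition says that $V_g\neq0$ on $\Gamma_g$. The zero set of $F$ is a compact manifold of dimension $2n+1-\varrho$, so it is empty for $m\geq4$ and at most one-dimensional for $m=3$. In both cases $M\setminus\Gamma_g$ is open, dense and connected.

The conditions obtained so far persist under $C^\infty$-small perturbations. By Lemmas \ref{lem:span} and \ref{lem:variation}, there is a family for which the derivative of $V(x)$ is surjective for $x$ near the compact zero set of $V_g$. For almost every small $t$ the zeros of $V$ are then nondegenerate.
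\end{proof}

\subsection{Creation of zeros}

\begin{lem}\label{lem:create}
Let $g$ be regular and $N\geq0$. Every $C^2$-neighborhood of $g$ contains a metric $g'$ in general position such that $V_{g'}$ has at least $N$ zeros.
\end{lem}

\begin{proof}
We may assume that $g$ is in general position. Fix $x\notin\Gamma_g$. By Lemma \ref{lem:span}, $T_xM$ has a basis of the form $T_{\omega_j}a_j$, $1\leq j\leq m$. After a small change of the pairs $(\omega_j,a_j)$, the vectors $\omega_j$ are linearly independent as well. Choose coordinates $\psi_j$ near $x$ with $\nabla\psi_j(x)=\omega_j$, and extend each $a_j$ to a compactly supported section of $\mathcal T_{\omega_j}$. On a small ball around $x$ the fields $T_{\omega_j}a_j$ form a frame. Let $v_j$ be the components of $V_g$ in this frame, and fix $L>1+\max_j\sup|v_j|$.

Apply Proposition \ref{pro:osc} to the loops $L\sin t\;a_j(x)$. On the ball, the components of $V_{g_\lambda}$ are
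\[
v_j+L\sin(\lambda\psi_j)+o(1).
\]
For large $\lambda$ the ball contains $N$ disjoint cubes $\{|\lambda\psi_j-2\pi l_j|\leq\pi/2\text{ for all }j\}$, with $l_j\in\mathbb Z$. On each cube, the $j$-th component has strictly opposite signs on the two faces where $\psi_j$ is constant. This persists after a small perturbation given by Lemma \ref{lem:generic}. By the Poincar\'e--Miranda theorem, each cube then contains a zero.
\end{proof}

\subsection{Cancellation of zeros}
The next proposition is an instance of convex integration \cite[\S2.4]{Gro}. We prove it directly, by means of an explicit family of loops.

\begin{pro}\label{pro:cancel}
Let $g$ be in general position and let $C\subset M\setminus\Gamma_g$ be compact. Let $Y$ be a smooth vector field without zeros on $C$, such that $Y-V_g$ is supported in the interior of $C$. Then there is a regular metric $g'$ with $V_{g'}\neq0$ on $C$, which is arbitrarily close to $g$ both in $C^2(M)$ and in $C^4(\overline{M\setminus C})$.
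\end{pro}

\begin{proof}
We begin with the loops.

\begin{claim}\label{claim:loops}
There is a smooth function $q:\mathbb C\times\RR\to\mathbb C\setminus\{0\}$, $2\pi$-periodic in the second variable, such that $q(0,t)=1$ and $q(\zeta,\cdot)$ has mean $1+\zeta$.
\end{claim}

Indeed, let $I(\tau)\geq1+\tau^2/4$ be the mean of $e^{\tau\cos t}$, and put
\[
q(\zeta,t)=e^{\tau\cos t}\Big(e^{i\tau\sin t}+\frac\zeta{I(\tau)}\Big),\qquad\tau=2|\zeta|^2 .
\]
The mean of $\exp(\tau e^{it})$ is $1$, so the mean of $q$ is $1+\zeta$. Also $I(\tau)\geq1+|\zeta|^4>|\zeta|$, so $q\neq0$. This proves the claim.

Next we decompose $Y-V_g$. The range of a linear map of rank at least two is spanned by the images of the $2$-planes on which it is injective. By Lemma \ref{lem:span} and a partition of unity we can therefore write
\[
Y-V_g=\sum_{j=1}^\ell u_j,\qquad u_j=T_{\omega_j}a_j .
\]
Here $\omega_j$ comes from a phase $\psi_j$ defined near a closed ball $\overline{\Omega}_j$ in the interior of $C$. The tensor $a_j$ is a section, compactly supported in $\Omega_j$, of a $2$-plane bundle $P_j\subset\mathcal T_{\omega_j}$ over $\overline\Omega_j$ on which $T_{\omega_j}$ is injective.

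For a metric $g'$ close to $g$ in $C^2$, we project $P_j$ and $a_j$ orthogonally to the space $\mathcal T_{\omega_j}$ defined by $g'$ and $\psi_j$. The map $T_{\omega_j}$ of $g'$ remains injective on the projected planes. We obtain vector fields $u_j(g')$ which depend continuously, in $C^0$, on $g'\in C^2$.

We now construct regular metrics $g_0=g,g_1,\dots,g_\ell$, each as close as we wish to the previous one in the two norms of the statement, such that
\begin{equation}\label{eq:induction}
A_i:=V_{g_i}+\sum_{j>i}u_j(g_i)\neq0\quad\text{on }C .
\end{equation}
For $i=0$ this holds because $A_0=Y$. For $i=\ell$ it is the desired conclusion.

Suppose that $g_{i-1}$ has been constructed, and use it as the background metric. Write $A=A_{i-1}$ and $u=u_i(g_{i-1})$, and choose $\delta>0$ with $|A|\geq\delta$ on $C$. Over $\overline\Omega_i$, identify the plane $\Pi=T_{\omega_i}P_i$ with $\mathbb C$ by an orthonormal frame. Split $A=A'+A''$ with $A'\in\Pi$ and $A''\perp\Pi$. Let $\vartheta$ be a smooth function which equals $1$ where $|A'|\geq\delta$ and $0$ where $|A'|\leq\delta/2$. Define
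\[
\zeta=-\frac{\vartheta u}{A'},\qquad \beta(x,t)=A'\big(q(\zeta,t)-1\big)+\vartheta u\in\Pi ,
\]
with $\zeta=0$ where $\vartheta=0$. The function $\beta$ is smooth and has mean zero in $t$. It vanishes wherever $u=0$, so we extend it by zero outside $\Omega_i$. On $\Omega_i$,
\[
A-u+\beta=A''+A'q(\zeta,t)-(1-\vartheta)u .
\]
This vector is nonzero where $A''\neq0$. Where $A''=0$ we have $\vartheta=1$, and it equals $A'q\neq0$. Outside $\Omega_i$ it equals $A$. By compactness, $|A-u+\beta|$ has a positive lower bound on $C\times\RR$.

Let $a(x,t)\in P_i$ be defined by $T_{\omega_i}a=\beta$, and apply Proposition \ref{pro:osc} to $g_{i-1}$, $\psi_i$ and $a$. The resulting metrics satisfy
\[
V_{g_\lambda}+\sum_{j>i}u_j(g_\lambda)=A-u+\beta\big(x,\lambda\psi_i(x)\big)+o(1).
\]
So $g_i=g_\lambda$ satisfies \eqref{eq:induction} for large $\lambda$. It is close to $g_{i-1}$ in both norms, because the support of $a$ lies in the interior of $C$.
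\end{proof}

\subsection{Conclusion (proof of Theorem \ref{thm:main})}

\begin{proof}[Proof of Theorem \ref{thm:V}]
By Lemma \ref{lem:create} we may assume that $g$ is in general position and that $V_g$ has at least $N$ zeros. Their indices are $\pm1$ and add up to $\chi=\chi(M)$. By \eqref{eq:N} we can select $(N+\chi)/2$ zeros of index $1$ and $(N-\chi)/2$ zeros of index $-1$. The indices of the remaining zeros add up to zero.

The complement of the selected zeros in $M\setminus\Gamma_g$ is a connected manifold. It thus contains a smooth closed ball $D$ with all the remaining zeros in its interior. The degree of $V_g/|V_g|$ on $\partial D$ is zero. By Hopf's theorem \cite{Mil}, there is a vector field $Y$ which has no zeros on $D$ and agrees with $V_g$ outside $D$.

Let $C\subset M\setminus\Gamma_g$ be a compact neighborhood of $D$ which avoids the selected zeros, and let $g'$ be given by Proposition \ref{pro:cancel}. Then $V_{g'}$ has no zeros on $C$, and it is $C^1$-close to $V_g$ on $\overline{M\setminus C}$. Hence it has one nondegenerate zero near each selected zero, and no others.
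\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $g'$ be given by Theorem \ref{thm:V}. By part (2) of Theorem \ref{thm:reduction}, the field $X_r$ of $g'$ has exactly $N$ zeros, all nondegenerate, for every small $r>0$. By part (1), the set $\mathcal S_\Lambda(g',c)$ consists of exactly $N$ nondegenerate spheres for all large $c$. These metrics approximate every regular metric in $C^2$. By Lemma \ref{lem:dense}, they approximate every metric in $C^0$.
\end{proof}

\section{Solutions without a pinching condition}\label{sec:unpinched}

By Proposition \ref{pro:roundness}, a convex solution with $c$ large belongs to $\mathcal S_2(g,c)$ as soon as
\begin{equation}\label{eq:half}
\kappa_1-\kappa_n\leq\tfrac12\kappa_1\quad\text{at a maximum point of }\kappa_1 .
\end{equation}
We verify this condition in the two remaining theorems.

\subsection{Case $n=2$ (proof of Theorem \ref{thm:three})}
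Let $f=\sqrt{\kappa_1\kappa_2}$, and let $g$ be given by Theorem \ref{thm:main}. This is possible for every even $N\geq0$, because $\chi(M)=0$. A closed connected immersed surface with $\kappa_1\kappa_2=K>0$ has definite second fundamental form, so it is a convex solution of \eqref{eq:main} with $c=\sqrt K$. At a maximum point of $\kappa_1$, Lemma \ref{lem:simons} with $s=0$ gives
\[
(\kappa_1-\kappa_2)(K-C)\leq C(1+\kappa_1),
\]
where $C$ depends only on $g$. Since $\kappa_1\geq\sqrt K$, this implies \eqref{eq:half} for large $K$. So the surfaces in question are exactly the $N$ elements of $\mathcal S_2(g,\sqrt K)$.\qed

\subsection{Nearly round metrics (proof of Theorem \ref{thm:round})}
For the round metric we have $n\Delta+R=n(\Delta+m)$, whose kernel on $\Sph^m$ consists of odd functions. So the round metric of $\RR P^m$ is regular. Apply Theorem \ref{thm:V} to it with $N=\chi(\RR P^m)$, and lift the resulting metric to a metric $g$ on $\Sph^m$. Then $g$ has constant scalar curvature, and $V_g$ has exactly $\chi(\Sph^m)$ zeros, all nondegenerate. By Theorem \ref{thm:reduction}, the set $\mathcal S_2(g,c)$ has $\chi(\Sph^m)$ elements for large $c$.

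We may take $g$ so close to the round metric in $C^2$ that its sectional curvatures are at least $\frac12$ and $C_n|\Rm-\frac12g\wedge g|\leq\frac18$. For any convex solution, Lemma \ref{lem:simons} with $s=1$ then gives
\[
\kappa_1-\kappa_n\leq2C_n\sup|\nabla\Rm|+\tfrac14\kappa_1
\]
at a maximum point of $\kappa_1$. Since $\kappa_1\geq c$, this implies \eqref{eq:half} for large $c$. Hence every convex solution belongs to $\mathcal S_2(g,c)$.\qed

\end{document}
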